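# Statistical physics of exchangeable sparse networks and simplicial complexes without a structural cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianconi's exchangeable ensembles generate sparse networks and simplicial complexes with a target degree distribution $p(k)$ from global constraints alone. Their analysis uses a saddle point and assumes a maximum degree $K$ far below the structural cutoff. Here we remove this assumption and treat the uncorrelated ensembles rigorously. For scale-free targets with exponent $2<\gamma<3$ we find the joint law of any fixed number of degrees, with polynomially small relative error, for every cutoff, mean degree and dimension $d$. The whole target is reproduced if and only if $K\ll N^{1/(5-\gamma)}$ for networks of $N$ nodes, and $K\ll N^{1/2}$ for complexes with $d\ge2$. Without a cutoff, the tail is multiplied by an explicit non-monotonic function, the same in all dimensions, which corrects the pure Gaussian previously obtained for networks. We also prove that excess links or simplices condense on a core of hubs, whose size obeys different laws for $d=1$, $d=2$ and $d\ge3$.

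## I. Introduction

Network ensembles are the standard null models of complex systems. Heterogeneous degrees are usually obtained by imposing one constraint per node [1], which makes the model depend on the node labels. Bianconi [2] proposed instead an exchangeable Hamiltonian, that is, one invariant under relabelling, together with a fixed number of links. A saddle point calculation gives the target degree distribution $p(k)$, and the construction extends to $d$-dimensional simplicial complexes. The calculation assumes a maximum degree far below the structural cutoff, which is of order $N^{d/(d+1)}$ [3]. It does not control the tail of the distribution.

For networks the same weights appear in the theory of equilibrium random graphs [4,5]. If multiple links are allowed, the model reduces to the well understood balls-in-boxes model [6,7]. Forbidding them couples all the degrees. Burda and Krzywicki [4] argued that this cuts the tail at $N^{1/2}$. The work closest to ours is by Dorogovtsev, Mendes, Povolotsky and Samukhin [8]. Using a truncated expansion and a saddle point, they predicted a Gaussian cutoff at $N^{1/(5-\gamma)}$ for $2<\gamma<3$, and a core of order $(N^2/\ln N)^{1/3}$ hubs at higher density. Waclaw, Bogacz and Janke [9] studied the cutoff numerically and predicted the order of the largest degree. We know of no proof of these predictions, and of no corresponding prediction for simplicial complexes.

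Enumeration formulas do not directly settle the problem. Those of Refs. [10,11] require degrees $o(N^{1/3})$ in our setting, and the power-law formula of Ref. [12] requires $\gamma>5/2$. Without a cutoff, the partition function runs over all degree sequences.

In this paper we prove that the degrees follow an explicit two-parameter deformation of $p(k)$, whatever the cutoff. This gives a necessary and sufficient condition for the ensemble to reproduce a scale-free target. For networks it confirms the exponents of Ref. [8] and disproves its critical cutoff function. For simplicial complexes it gives new scaling laws. The proofs are in the Appendices.

## II. Fundamental properties of the ensemble

Fix $d\ge1$. A pure $d$-dimensional simplicial complex $G$ on $N$ nodes is specified by $S$ distinct sets of $d+1$ nodes, called simplices. For $d=1$ it is a simple network. The degree $k_i$ counts the simplices containing node $i$. We put $M=(d+1)S$ and $\bar k=M/N$. At fixed $S$, the explicit Hamiltonian of Ref. [2] gives

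$$\mathbb P(G)\propto\prod_{i=1}^N p(k_i)\,k_i!\,,\qquad m\le k_i\le K. \tag{1}$$

The minimum degree $m$ is fixed. The cutoff $K$ may depend on $N$ or be infinite. Limits refer to $N\to\infty$. We write $X\sim Y$ if $X/Y\to1$, $X\lesssim Y$ if $X=O(Y)$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

Give node $i$ a number $k_i$ of stubs, and arrange the $M$ stubs at random in $M$ slots divided into $S$ groups of $d+1$. An arrangement is *simple* if no group contains a node twice and no two groups have the same nodes. Let $s(\mathbf k)$ be the probability of this event. Each complex arises from $S!\,[(d+1)!]^S\prod_ik_i!$ simple arrangements, so

$$\mathbb P(\mathbf k)\propto s(\mathbf k)\prod_ip(k_i)\;\delta\Big(\sum_ik_i,M\Big). \tag{2}$$

The factor $s(\mathbf k)$ is contained in the $o(N)$ term dropped from the entropy in Ref. [2]. To describe it, define

$$\nu(\mathbf k)=\frac1M\sum_ik_i(k_i-1),\qquad \Phi(\nu)=\frac d2\,\nu+\frac{d!\,\nu^{d+1}}{2(d+1)M^{d-1}}. \tag{3}$$

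The two terms of $\Phi$ account for repeated nodes and repeated simplices.

**Proposition 1.** *Let all degrees be at most $T$, and let $\eta=T/M+T^{d+1}/M^d$ be smaller than a suitable constant depending on $d$. Then*

$$-\ln s(\mathbf k)=(1+O(\eta))\,\Phi(\nu(\mathbf k)). \tag{4}$$

*Given $\mathbf k$, the nodes $i_0,\dots,i_d$ form a simplex with probability*

$$(1+O(\eta))\,d!\,k_{i_0}\cdots k_{i_d}/M^d. \tag{5}$$

A first consequence is that, at fixed degree, the conclusion of Ref. [2] needs no cutoff.

**Proposition 2.** *Let $p$ be any distribution on $k\ge m\ge0$ with finite mean $\mu$ and $p(m),p(m+1)>0$. Let $\bar k\to\mu$, and let $K$ be infinite or diverge at any rate. Then for each $k$ the fraction of nodes of degree $k$ tends to $p(k)$ in probability.*

## III. Degree distribution for an arbitrary cutoff

From now on $m\ge1$, $p(k)>0$ for all $k\ge m$, and $p(k)\sim Ak^{-\gamma}$ as $k\to\infty$, with $\gamma>2$. The mean of $p$ is $\mu$. On $m\le k\le K$ define the distribution

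$$q(k)=\frac1z\,p(k)\,e^{bk-ak(k-1)}, \tag{6}$$

where $z$ is the normalization and $a>0$, $b$ are the unique solution of

$$\sum_kkq(k)=\bar k,\qquad a=\frac{\Phi'(\nu_*)}{M},\qquad \nu_*=\frac1{\bar k}\sum_kk(k-1)q(k). \tag{7}$$

For $d=1$ a deformation of this form occurs in the saddle point calculation of Ref. [8]. Our main result is that $q$ is the true degree distribution, even for very rare degrees.

**Theorem 1.** *Assume one of the following:*

1. *$2<\gamma<3$, $K$ is arbitrary, and $m+c_0\le\bar k\le\min(K-c_0,1/c_0)$ for a constant $c_0>0$;*
2. *$\gamma>2$, $K=\infty$, and $\bar k\to\mu+\rho$ with $0<\rho<\infty$.*

*Then there is $\varepsilon>0$ such that, for every fixed $j$, all large $N$ and every set $\mathcal D$ of $j$-tuples,*

$$\Big|\mathbb P\big((k_1,\dots,k_j)\in\mathcal D\big)-q^{\otimes j}(\mathcal D)\Big|\le N^{-\varepsilon}q^{\otimes j}(\mathcal D)+e^{-N^\varepsilon}. \tag{8}$$

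*Moreover, the largest degree satisfies $k_{\max}\le N^{d/(d+1)-\varepsilon}$ with probability at least $1-e^{-N^\varepsilon}$.*

The ensemble therefore stays below the structural cutoff without being constrained to do so. In particular, Eq. (5) remains valid up to a factor $1+o(1)$ when we condition only on the degrees of the $d+1$ nodes, provided that these degrees have probability at least a fixed negative power of $N$.

By Eq. (8), the number of nodes with degree in a set $D$ has factorial moments $(1+o(1))[Nq(D)]^j+o(1)$. This number is thus asymptotically Poisson when $Nq(D)$ is bounded. It equals $(1+o(1))Nq(D)$ in probability when $Nq(D)\to\infty$. Hence

$$\mathbb P(k_{\max}<y)=e^{-Nq([y,\infty))}+o(1). \tag{9}$$

## IV. Exchangeable scale-free simple networks

Let $p_K$ be $p$ conditioned on $k\le K$, and let $\mu_K$ be its mean. The prescription of Ref. [2] is to match $\bar k$ to this mean. For $2<\gamma<3$ define

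$$F(x)=e^{\beta_\gamma x-x^2},\qquad\text{with }\beta_\gamma\text{ fixed by}\quad \int_0^\infty x^{1-\gamma}\,[F(x)-1]\,dx=0. \tag{10}$$

The integral increases strictly to infinity with $\beta_\gamma$ and is negative at zero, so $\beta_\gamma$ is unique and positive. For $d=1$ put

$$\kappa_c=\left(\frac{2\mu^2N}{A\int_0^\infty x^{2-\gamma}F(x)\,dx}\right)^{1/(5-\gamma)}. \tag{11}$$

**Theorem 2.** *Let $d=1$, $2<\gamma<3$, $K>m$ and $M=N\mu_K+O(1)$.*

*(a) We have $\sup_{m\le k\le K}|\mathbb P(k_1=k)/p_K(k)-1|\to0$ if and only if $K=o(\kappa_c)$.*

*(b) If $K/\kappa_c\to\infty$ or $K=\infty$, then $\mathbb P(k_1=k)\sim p(k)F(k/\kappa_c)$, uniformly for $k=O(\kappa_c)$.*

*(c) If $K=\infty$, then $k_{\max}\sim\kappa_c\,[\ln(N\kappa_c^{1-\gamma})]^{1/2}$ in probability.*

Thus the condition $K\ll N^{1/2}$ is unnecessary for reproducing $p(k)$ at fixed $k$, and insufficient for reproducing its tail.

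The critical distribution given in Eq. (9) of Ref. [8] is what (b) becomes if $\beta_\gamma$ is replaced by zero in $F$ and $\kappa_c$. Since $\beta_\gamma>0$, that formula has the correct exponent but the wrong shape and prefactor. A Gaussian cutoff removes of order $N\kappa_c^{2-\gamma}$ stubs. As $M$ is fixed, these must be placed elsewhere, and they raise the distribution above $p(k)$, by a factor $e^{\beta_\gamma^2/4}$ at $k=\beta_\gamma\kappa_c/2$. Part (c) proves the order predicted in Ref. [9] and supplies the constant.

For an excess density $\rho>0$ put

$$k_*=\left(\frac{2(\gamma-2)\bar k^2\,N\ln N}{3\rho}\right)^{1/3}. \tag{12}$$

**Theorem 3.** *Let $d=1$, $\gamma>2$, $K=\infty$ and $\bar k\to\mu+\rho$. Call a node a hub if its degree exceeds $k_*/2$. In probability, the fraction of nodes of each fixed degree $k$ tends to $p(k)$, the number of hubs is asymptotic to $\rho N/k_*$, and*

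$$\frac{k_{\max}}{k_*}=1+\sqrt{\frac{\ln(N/k_*)}{(\gamma-2)\ln k_*}}+o(1). \tag{13}$$

*The degree of a hub is asymptotically normal, with a deterministic centre $(1+o(1))k_*$ and variance $k_*^2/[2(\gamma-2)\ln k_*]$.*

This proves the core size and hub degree predicted in Ref. [8].

## V. Exchangeable scale-free simplicial complexes

**Theorem 4.** *Theorems 2 and 3 hold for every $d\ge2$, with the same function $F$, with $\kappa_c=(2\mu N/d)^{1/2}$, and with*

$$k_*=\begin{cases}\bar k\,(N/\rho)^{1/2}\,\big[\tfrac12(\gamma-2)\ln N\big]^{1/4},& d=2,\\[4pt] \big[(\gamma-2)\,\bar k\,N\ln N/d\big]^{1/2},& d\ge3.\end{cases} \tag{14}$$

The structural cutoff $N^{d/(d+1)}$ grows with the dimension, but the target is reproduced only up to degrees $o(N^{1/2})$.

The three laws for $k_*$ reflect the two terms of $\Phi$. For $d=1$ the hubs are limited by repeated links. For $d\ge3$ they are limited by the repetition of a node inside a simplex. For $d=2$ both effects give the same power of $N$, and repeated simplices dominate by a factor of order $\sqrt{\ln N}$.

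## VI. Conclusions

We have solved the uncorrelated exchangeable ensembles of Ref. [2] without assuming a structural cutoff. For $2<\gamma<3$, Eqs. (6) and (7) give the degree statistics for all cutoffs, dimensions and mean degrees, including the crossover in which the core forms. They also determine exactly when the ensemble reproduces its whole target distribution.

For $\gamma\ge3$ and $\bar k\to\mu$ we have proved only the statement at fixed degree, Proposition 2. We have not treated the correlated, directed, bipartite and multiplex ensembles of Ref. [2], and we have not optimized $\varepsilon$.

## APPENDIX A: PROBABILITY OF A SIMPLE ARRANGEMENT

### 1. Probability of one or two simplices

We follow the local lemma approach to enumeration [13,14]. Let $r=d+1$, and let $\Pr$ refer to a uniform arrangement. A *pattern* of size $t$ places $t$ given stubs in $t$ given slots. Its probability is $1/(M)_t$, where $(M)_t=M(M-1)\cdots(M-t+1)$. A pattern is *bad* if it consists of two stubs of one node in one group, or of two groups filled with the same $r$ distinct nodes.

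A given slot or stub belongs to $O(MT)$ bad patterns of the first kind and $O(M^{r+1}T^r)$ of the second. Their total probability is $O(\eta)$.

We use the negative dependency theorem of Ref. [13]. It implies that if a pattern $U$ shares no slot or stub with any member of a family $\mathcal C$ of patterns, then conditioning on the absence of all members of $\mathcal C$ does not increase the probability of $U$.

We claim that every family $\mathcal C$ of bad patterns can be avoided, and that for every $U$ of size at most $4r$,

$$\Pr(U\mid\text{avoid }\mathcal C)\le(1+O(\eta))\Pr(U)\le2\Pr(U). \tag{A1}$$

The proof is by induction on $|\mathcal C|$. Applying (A1) to one member of $\mathcal C$, given that the others are absent, shows that $\mathcal C$ can be avoided. Let $\mathcal C'$ consist of the members that share no slot or stub with $U$. If $\mathcal C'=\mathcal C$ we are done. Otherwise the induction hypothesis applies to $\mathcal C'$, and

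$$\Pr(U\mid\text{avoid }\mathcal C)\le\frac{\Pr(U\mid\text{avoid }\mathcal C')}{1-\sum_{V\in\mathcal C\setminus\mathcal C'}\Pr(V\mid\text{avoid }\mathcal C')}\le\frac{\Pr(U)}{1-2\sum_{V\in\mathcal C\setminus\mathcal C'}\Pr(V)}.$$

The last sum is $O(\eta)$, which proves (A1).

For a matching lower bound, let $U$ fill one or two whole groups, contain no bad pattern, and have size $t$. Given an arrangement $\omega$, swap the stubs of $U$ into their prescribed slots one after another. Call the result $\omega'$, and let $\mathbf u$ list the slots from which these stubs were taken. The map $\omega\mapsto(\omega',\mathbf u)$ is a bijection onto a product set, with $(M)_t$ values of $\mathbf u$. For uniform $\omega$, therefore, $\omega'$ is uniform among the arrangements containing $U$ and is independent of $\mathbf u$.

If $\omega$ is simple and $\omega'$ is not, then $\omega'$ contains a bad pattern $V$ that uses a slot of $U$ or of $\mathbf u$. For uniform $\omega$ the expected number of such $V$ is $O(\eta)$. Indeed, copies of a group of $U$ contribute $O(ST^r/M^r)$, and the other bad patterns are counted as above.

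For fixed $\mathbf u$ and $V$, the event that $\omega$ produces $\mathbf u$ and that $\omega'$ contains $V$ is a pattern of size at most $4r$ for $\omega$. By (A1), a fraction $1-O(\eta)$ of the simple $\omega$ thus have a simple image. Each image has at most $(M)_t$ preimages, so

$$\Pr(U\mid\text{simple})=(1+O(\eta))M^{-t}.$$

Now sum over the slots. Take $h\in\{1,2\}$ disjoint sets of $r$ stubs, with no repeated node in a set and with different node sets. In a uniform simple arrangement they all form groups with probability

$$(1+O(\eta))\,(d!/M^d)^h. \tag{A2}$$

Summing the case $h=1$ over the stubs of $i_0,\dots,i_d$ gives Eq. (5).

### 2. Merging nodes

Let $\mathbf k'$ be obtained from $\mathbf k$ by merging a node $*$ of degree one into another node $i$, with all degrees remaining at most $T$. Write $\nu=\nu(\mathbf k)$, so that $\nu\le T$ and $\nu(\mathbf k')=\nu+2k_i/M$.

An arrangement that is simple for $\mathbf k'$ is simple for $\mathbf k$. The converse fails in two mutually exclusive cases, each of which can occur in only one way.

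- The group of $*$ contains $i$. There are $(1+O(\eta))k_iM^{d-1}/(d-1)!$ possible groups.
- The group of $*$ and a group of $i$ have the same $d$ other nodes. The number of possible pairs of groups is $k_i\sum_D\prod_{l\in D}k_l(k_l-1)$, where $D$ runs over the sets of $d$ nodes other than $i$. This equals $(k_i/d!)[(M\nu)^d-O(T^2(M\nu)^{d-1})]$.

Using (A2), $T^2\nu^{d-1}/M^d\le\eta$ and $\Phi'\ge d/2$, we find

$$1-\frac{s(\mathbf k')}{s(\mathbf k)}=(1+O(\eta))\,\frac{2k_i}{M}\,\Phi'(\nu).$$

The right side is $O(\eta)$, and $\Phi'$ changes by a factor $1+O(\eta)$ between $\nu$ and $\nu(\mathbf k')$. Hence

$$\ln\frac{s(\mathbf k)}{s(\mathbf k')}=(1+O(\eta))\,[\Phi(\nu(\mathbf k'))-\Phi(\nu(\mathbf k))]. \tag{A3}$$

All these increments have the same sign, so (A3) also holds after any number of merges. Starting from $M$ nodes of degree one, for which $s=1$ and $\nu=0$, gives Eq. (4).

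### 3. Proof of Proposition 2

Choose $l>\mu$ with $p(l)>0$. Mix $p$ conditioned on $k\le R$ with a point mass at $l$, to obtain a distribution $p'$ of mean $\mu$. By convexity, its relative entropy $\zeta$ with respect to $p$ tends to zero as $R\to\infty$.

Round $Np'$ to integers and move $o(N)$ nodes between the degrees $m$ and $m+1$, so that the degree sum becomes $M$. The sum of $\prod_ip(k_i)$ over the sequences with this histogram is $e^{-\zeta N-o(N)}$. For these sequences $s(\mathbf k)$ is bounded below, by Eq. (4). As $\zeta$ is arbitrarily small, the normalizing sum of Eq. (2) is $e^{-o(N)}$.

Since $s\le1$, an event that is exponentially unlikely for independent degrees remains so under $\mathbb P$. Hoeffding's inequality completes the proof.

## APPENDIX B: JOINT DISTRIBUTION OF THE DEGREES

Appendix C shows that, under either hypothesis of Theorem 1, there are a scale $\kappa\ge1$, a constant $c>0$ and a fixed power $\Lambda$ of $\ln N$ with the following properties.

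- **(H1)** $\kappa/N+\kappa^{d+1}/N^d\le N^{-c}$ and $a\kappa^2\le\Lambda$.
- **(H2)** Either $K\le\Lambda\kappa$ or $b-a\Lambda\kappa\le-1/(\Lambda\kappa)$.
- **(H3)** There is an interval $I\subset[m,\min(K,\Lambda\kappa)]$ of $w+1$ integers, with $w\ge\max(1,\kappa/\Lambda)$, on which $q$ varies by a bounded factor. Its population $n=Nq(I)$ is at least $N^c$.
- **(H4)** $N\sum_kk^2q(k)\le\Lambda\kappa^2n$.

Here we deduce Theorem 1 from them. Fix $\delta>0$, small compared with $c$. Put $T=\lceil\kappa N^\delta\rceil$ and $\tau=N^{-c/5}$, and let $\eta$ be the parameter of Proposition 1 for the degree bound $2T$. Constants $C$ do not depend on $\delta$, and $X\preceq Y$ means $X\le N^{C\delta}Y$ for large $N$. Then

$$\eta\preceq N^{-c},\qquad aT^2\preceq1,\qquad w\le T\preceq w,\qquad nT^2\preceq M\nu_*\preceq nT^2. \tag{B1}$$

The lower bound on $M\nu_*$ comes from the upper half of $I$, where $k(k-1)\ge w^2/4$.

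### 1. A dominating ensemble

Proposition 1 does not apply to very large degrees. We handle them by splitting nodes, a device used in Ref. [15]. Write $k=uT+v$ with $u\ge0$ and $m\le v<T+m$. Replace a node of degree $k$ by $u$ nodes of degree $T$ and one of degree $v$, and call the resulting sequence $\mathbf k^\sharp$. Splitting preserves simplicity, so $s(\mathbf k)\le s(\mathbf k^\sharp)$.

Let $\tilde{\mathbb P}$ be defined by Eq. (2) with $s(\mathbf k^\sharp)$ in place of $s(\mathbf k)$. Let $\mathcal B$ be the set of allowed degrees below $T+m$. The unnormalized weights of the two ensembles agree on $\mathcal B^N$, and those of $\tilde{\mathbb P}$ are at least as large elsewhere. Their total variation distance therefore satisfies

$$\|\mathbb P-\tilde{\mathbb P}\|\le\tilde{\mathbb P}(\mathbf k\notin\mathcal B^N). \tag{B2}$$

Put $\varphi(k)=uT(T-1)+v(v-1)\le k(k-1)$. In the rest of this Appendix, $\nu=\sum_i\varphi(k_i)/M$. Let $\tilde q$ be the distribution proportional to $p(k)e^{bk-a\varphi(k)}$ on $[m,K]$. Since $\varphi(k+T)=\varphi(k)+T(T-1)$ and $p(k+T)\lesssim p(k)$, property (H2) gives

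$$\tilde q(k+T)\le\xi\,\tilde q(k),\qquad \xi=e^{-N^{\delta/2}}. \tag{B3}$$

Thus $\tilde q=(1+O(\xi))q$ on $\mathcal B$. Both distributions have mass $O(\xi)$ outside $\mathcal B$, even when weighted by $e^{Ck/T}$. Under the product measure $Q=\tilde q^{\otimes N}$, the means of $\sum_ik_i$ and $M\nu$ are therefore $M+o(1)$ and $M\nu_*+o(1)$.

We can now write

$$\tilde{\mathbb P}(\mathbf k)=\frac1Z\,Q(\mathbf k)W(\mathbf k)\,\delta\Big(\sum_ik_i,M\Big),\qquad \ln W=\Phi(\nu_*)+aM(\nu-\nu_*)+\ln s(\mathbf k^\sharp).$$

By Eq. (7), the first two terms of $\ln W$ form the tangent to the convex function $\Phi$ at $\nu_*$. Also $\Phi(\nu_*)\le aM\nu_*$. Equation (4) then gives

$$\ln W\le C\eta\,aM\nu, \tag{B4}$$

$$\ln W\ge-CaM\,(|\nu-\nu_*|+\eta\nu_*)\qquad\text{if }\nu\le2\nu_*. \tag{B5}$$

### 2. Concentration

For integers $|\sigma|\le\lceil w/2\rceil$ let $I_\sigma=\{l\in I:l+\sigma\in I\}$, which contains at least half of $I$. Consider the test functions

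$$\frac{\varphi(l)}{T^2},\qquad f_\sigma(l)=\mathbf 1[l\in I_\sigma],\qquad \hat f_\sigma(l)=\mathbf 1[l-\sigma\in I_\sigma]\,\frac{q(l-\sigma)}{q(l)}.$$

For each test function $f$ put $X_f=\sum_if(k_i)$, and let $n_f$ be its mean under $Q$. Then $n\preceq n_f\preceq n$ and $n_{f_\sigma}=n_{\hat f_\sigma}$. Let $E(t)$ be the event that $|X_f-n_f|\le tn_f$ for all test functions.

Each $f$ is nonnegative and at most $C(1+l/T)$. With (B3), this gives

$$\langle e^{\lambda X_f}\rangle_Q\le2\exp(\lambda n_f+C\lambda^2n_f),\qquad|\lambda|\le1.$$

Chernoff's bound yields $Q(E(\tau)^c)\le\exp(-N^{-C\delta}\tau^2n)$. The choice $f=\varphi/T^2$, $\lambda=2C\eta aT^2$ bounds the mean of $e^{2C\eta aM\nu}$. By (B4) and the Cauchy–Schwarz inequality,

$$Z\,\tilde{\mathbb P}(E(\tau)^c)\le2\exp\big(-N^{-C\delta}\tau^2n+N^{C\delta}\eta n\big). \tag{B6}$$

Next we bound $Z$ from below. By Chebyshev's inequality, with $Q$-probability at least $1/2$ the sequence lies in $E(\tau)$ and satisfies

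$$\Big|\sum_ik_i-M\Big|\preceq T\sqrt n,\qquad M|\nu-\nu_*|\preceq T^2\sqrt n.$$

Such a sequence has $\gtrsim n$ nodes in each $I_\sigma$. We can therefore make its sum exactly $M$ by moving at most $h\preceq\sqrt n$ degrees within $I$. This changes $Q(\mathbf k)$ by a factor at most $C^h$, and each result has at most $[1+N(w+1)]^h$ preimages. The result still satisfies $M|\nu-\nu_*|\preceq T^2\sqrt n$. By (B5),

$$Z\ge\exp\big(-N^{C\delta}(\sqrt n+\eta n)\big).$$

Now $\tau^2n=nN^{-2c/5}$, whereas $\sqrt n+\eta n\preceq nN^{-c/2}$. For small $\delta$, (B6) gives

$$\tilde{\mathbb P}(E(\tau)^c)\le e^{-N^{c/2}}\le\xi. \tag{B7}$$

### 3. Exchange of stubs with a reservoir

To obtain individual probabilities we use the nodes with degree in $I$ as a reservoir. Let $\tau\le t\le2\tau$ and $\mathbf k\in E(t)$, with $k_{j+1}\in I_\sigma$. Form $\mathbf k'$ by moving $\sigma$ stubs from one of the first $j$ nodes to node $j+1$, keeping all degrees in $[m,K]$. Every $X_f$ changes by $O(1)$, so $\mathbf k'\in E(t')$ with $t'-t\preceq1/n$.

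The two split sequences differ in $O(1)$ nodes. Break these into nodes of degree one. This gives a common sequence from which both are obtained by merges, with an increase of $M\nu$ that is $O(T^2)$. Throughout these merges $\Phi'(\nu)=(1+O(\tau))aM$. Applying (A3) twice gives

$$|\ln W(\mathbf k')-\ln W(\mathbf k)|\le C(\eta+\tau)\,aT^2\preceq\tau.$$

Let $\mathbf x$ and $\mathbf y$ be the first $j$ degrees before and after the move. We use the same symbols for the events that the first $j$ degrees take these values, and we write $\tilde q(\mathbf x)=\prod_i\tilde q(x_i)$. The move is injective, so summing over $\mathbf k$ gives

$$\big\langle\mathbf 1_{\mathbf x}\mathbf 1_{E(t)}\,f_\sigma(k_{j+1})\big\rangle_{\tilde{\mathbb P}}\le e^{N^{C\delta}\tau}\,\frac{\tilde q(\mathbf x)}{\tilde q(\mathbf y)}\,\big\langle\mathbf 1_{\mathbf y}\mathbf 1_{E(t')}\,\hat f_\sigma(k_{j+1})\big\rangle_{\tilde{\mathbb P}}.$$

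By exchangeability we may average each test function over the nodes $j+1,\dots,N$. On $E(t)$ and $E(t')$ both averages equal $(1+O(\tau))n_{f_\sigma}/(N-j)$. Cancelling them,

$$\tilde{\mathbb P}(\mathbf x,E(t))\le e^{N^{C\delta}\tau}\,\frac{\tilde q(\mathbf x)}{\tilde q(\mathbf y)}\,\tilde{\mathbb P}(\mathbf y,E(t')).$$

Any two allowed tuples with $|x_i-y_i|\le T$ for all $i$ are joined by $O(jT/w)\preceq1$ such steps. If we start from $t=\tau$, then $t$ stays below $2\tau$. For small $\delta$ we conclude that all such tuples satisfy

$$\tilde q(\mathbf y)\,\tilde{\mathbb P}(\mathbf x,E(\tau))\le(1+N^{-\delta})\,\tilde q(\mathbf x)\,\tilde{\mathbb P}(\mathbf y). \tag{B8}$$

### 4. Proof of Theorem 1

First take $j=1$ and $y=x-T$ in (B8), and sum over $x\ge T+m$. By (B3) and (B7), $\tilde{\mathbb P}(k_1\notin\mathcal B)\le3\xi$. By (B2), $\|\mathbb P-\tilde{\mathbb P}\|\le3N\xi$. Hence $k_{\max}<T+m$ except with probability $O(N\xi)$, and (H1) gives the stated bound on $k_{\max}$.

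Next take $\mathbf x,\mathbf y\in\mathcal B^j$. Summing (B8) over $\mathbf y$, and separately over $\mathbf x$, gives

$$\tilde{\mathbb P}(\mathbf x,E(\tau))\le(1+2N^{-\delta})\,\tilde q(\mathbf x),\qquad\tilde{\mathbb P}(\mathbf y)\ge(1-2N^{-\delta})\,\tilde q(\mathbf y).$$

Sum these inequalities over $\mathcal D\cap\mathcal B^j$. The complements of $E(\tau)$ and $\mathcal B^j$, and the replacement of $\tilde{\mathbb P},\tilde q$ by $\mathbb P,q$, contribute $O(N\xi)$. This proves Eq. (8) with $\varepsilon=\delta/3$.

## APPENDIX C: SOLUTION OF THE SELF-CONSISTENT EQUATIONS

### 1. Existence and first estimates

Write $g(x)=bx-ax(x-1)$. For fixed $a>0$ the mean of $q$ increases strictly from $m$ to $K$ with $b$, so it determines $b(a)$. Along this curve, with $\psi=k(k-1)$,

$$\frac{d\langle\psi\rangle}{da}=-\operatorname{Var}\psi+\frac{\operatorname{Cov}(\psi,k)^2}{\operatorname{Var}k}\le0.$$

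Thus $Ma-\Phi'(\nu_*)$ is continuous and strictly increasing. It is negative for $a<d/(2M)$ and positive for large $a$. Hence Eqs. (7) have a unique solution.

Under either hypothesis of Theorem 1,

$$a\to0,\qquad b=O(1),\qquad z\asymp1. \tag{C1}$$

To prove this, note that by Markov's inequality $q(k_0)\gtrsim1$ for some $k_0\le2\bar k$. If $k_0<K$, it follows that $g(k_0+1)-g(k_0)\le C$, and so $g(k_0+t)-g(k_0)\le Ct-at(t-1)$ for $t\ge0$. If $a$ stayed bounded below along a subsequence, $\nu_*$ would be bounded. Equations (7) would then give $a=O(1/N)$, a contradiction.

Given $a\to0$, the limit $b\to-\infty$ would force $\bar k\to m$. The limit $b\to+\infty$ would force $k_0=K$ and $K-\bar k\to0$. Both are excluded. Finally, $z=p(k_0)e^{g(k_0)}/q(k_0)\asymp1$.

### 2. Properties (H1)–(H4) for $2<\gamma<3$

The function $\chi(x)=(3-\gamma)\ln x+g(x)$ is strictly concave, and $k^3q(k)\asymp e^{\chi(k)}$. Let $\kappa$ be its maximizer on the real interval $[m,K]$.

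If $K>2\kappa$, then $\chi'(\kappa)\le0$. For $x\ge2\kappa$ this gives

$$g'(x)\le\chi'(x)\le-\frac{3-\gamma}{2\kappa}.$$

This proves (H2), which is immediate when $K\le2\kappa$. In both cases we also get

$$\sum_kk^2q(k)\asymp\sum_k\frac{e^{\chi(k)}}k\lesssim\kappa^{3-\gamma}e^{g(\kappa)}\ln(2\kappa). \tag{C2}$$

If $\kappa$ is below a large constant, take $I=\{m,m+1\}$. The remaining properties then follow from (C1) and (C2).

Otherwise $\chi'(\kappa)\ge0$, so $\kappa g'(\kappa)\ge-1$. From $q(\lfloor\kappa\rfloor)\le1$ and $g'\le a+b=O(1)$ we obtain

$$\kappa g'(\kappa)+a\kappa^2=g(\kappa)\le C\ln\kappa.$$

Therefore $g(\kappa)\ge-1$, $a\kappa^2\lesssim\ln\kappa$, and $|g'|\lesssim(\ln\kappa)/\kappa$ on $[\kappa/2,\kappa]$. Since $a\ge d/(2M)$, we have $\kappa\lesssim\sqrt{N\ln N}$.

Let $I$ consist of the integers in $[\kappa-\kappa/\ln\kappa,\kappa]$. On $I$ the function $q$ varies by a bounded factor, and

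$$n\asymp N\kappa^{1-\gamma}e^{g(\kappa)}/\ln\kappa\ge N^{(3-\gamma)/2-o(1)}.$$

This proves (H3) and, with (C2), also (H4). For $d\ge2$, (H1) follows from the bounds on $\kappa$ and $a\kappa^2$. For $d=1$ we use $a\ge\nu_*/(2M)$ and $\nu_*\gtrsim\kappa^2q(I)\gtrsim\kappa^{3-\gamma}/\ln\kappa$. These give $\kappa^{5-\gamma}\lesssim N\ln^2N$, and (H1) follows because $5-\gamma>2$.

### 3. Matched mean degree

We prove Theorem 2 and its counterpart in Theorem 4, arguing along subsequences. If $K$ is bounded, then $a\to0$ and the condition on the mean force $b\to0$, so $q/p_K\to1$. Assume now that $K$ diverges or is infinite. Put

$$\ell=\min(K,a^{-1/2}),\qquad\alpha=a\ell^2\le1,\qquad\beta=(a+b)\ell.$$

Then $g(k)=\beta k/\ell-\alpha k^2/\ell^2$, $\ell\to\infty$ and $\ell=O(\sqrt N)$. Pass to a subsequence on which $\alpha\to\alpha_0$ and $K/\ell\to X\in[1,\infty]$. If $X>1$, then $\alpha_0=1$.

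For fixed $\beta'$, the sum

$$\Sigma(\beta')=\sum_{k=m}^Kp(k)(k-\bar k)\,e^{\beta'k/\ell-\alpha k^2/\ell^2}$$

has the sign of $\beta'-\beta$, because the mean increases with $\beta'$. Subtract $\sum_{k=m}^Kp(k)(k-\bar k)=O(1/N)$ from it. The term proportional to $\bar k$ then becomes $O(1/\ell)$, and dominated convergence gives

$$\ell^{\gamma-2}\,\Sigma(\beta')\to A\int_0^Xx^{1-\gamma}\big(e^{\beta'x-\alpha_0x^2}-1\big)\,dx.$$

The limit is strictly increasing in $\beta'$ and changes sign at a point $\beta_0$. Hence $\beta\to\beta_0$. Dominated convergence also gives $z\to1$ and

$$\nu_*\sim\frac A\mu\,\ell^{3-\gamma}\int_0^Xx^{2-\gamma}e^{\beta_0x-\alpha_0x^2}dx.$$

For $d\ge2$ this implies $\nu_*^d=o(N^{d-1})$. The equation for $a$ thus becomes

$$\alpha\sim\frac{\ell^2\nu_*}{2\mu N}\quad(d=1),\qquad\alpha\sim\frac{d\,\ell^2}{2\mu N}\quad(d\ge2). \tag{C3}$$

In both cases $\alpha$ is comparable to a positive power of $\ell/\kappa_c$. In particular $\ell=O(\kappa_c)$. For allowed degrees $k=O(\ell)$ we have $q(k)\ge N^{-C}$, so Theorem 1 gives, uniformly,

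$$\mathbb P(k_1=k)\sim p_K(k)\,e^{\beta_0k/\ell-\alpha_0k^2/\ell^2}. \tag{C4}$$

If $K=o(\kappa_c)$, then $\alpha_0=0$. Hence $\ell=K$ and $\beta_0=0$, and (C4) shows that $p_K$ is reproduced uniformly. If $K\gtrsim\kappa_c$ along a subsequence, then either $\alpha=1$ or $\ell=K\gtrsim\kappa_c$, so $\alpha_0>0$. The factor $e^{\beta_0x-\alpha_0x^2}$ is then not identically one on $0<x<1$. This proves (a).

If $K/\kappa_c\to\infty$, then $X=\infty$, $\alpha_0=1$ and $\beta_0=\beta_\gamma$. Equation (C3) gives $\ell\sim\kappa_c$, which proves (b). For $K=\infty$ and $x\asymp\sqrt{\ln N}$ we have $q([x\kappa_c,\infty))=\kappa_c^{1-\gamma}e^{-(1+o(1))x^2}$. Equation (9) then gives (c).

### 4. Excess mean degree

Let $K=\infty$, $\gamma>2$ and $\bar k\to\mu+\rho$. We must have $a+b>0$, since otherwise $g$ decreases and the mean of $q$ is at most $\mu$. Put $\kappa=(a+b)/(2a)$ and $Y=a\kappa^2$, so that

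$$g(k)=Y-a(k-\kappa)^2\le2Yk/\kappa.$$

If $Y$ stayed bounded along a subsequence, $e^g$ would be bounded and would tend to one pointwise. The mean would then tend to $\mu$. Hence $Y\to\infty$ and $\kappa\to\infty$. The bound $q(\lfloor\kappa\rfloor)\le1$ gives $Y\le\gamma\ln\kappa+C$.

The sum $\sum_kkp(k)e^{g(k)}=z\bar k$ is bounded by (C1). We divide it into three ranges.

- For $k\le\kappa/Y$ we have $g\le2$, and $g\to0$ pointwise. This range contributes $\mu+o(1)$ to the sum and $1+o(1)$ to $z$.
- For $k>\kappa/2$ we have a Gaussian sum whose width $a^{-1/2}$ diverges and is $o(\kappa)$. It contributes $(1+o(1))R$, where $R=A\kappa^{2-\gamma}e^Y\sqrt{\pi/Y}$. In particular $e^Y\lesssim\kappa^{\gamma-2}\sqrt Y$.
- In between, $g\le3Y/4$. The contribution is $O\big((\kappa/Y)^{2-\gamma}e^{3Y/4}\big)=o(1)$.

It follows that $z\to1$ and $R\to\rho$. The first and third ranges contribute $o(\kappa)$ to the second moment. Therefore

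$$Y\sim(\gamma-2)\ln\kappa,\qquad q((\kappa/2,\infty))\sim\frac\rho\kappa,\qquad\nu_*\sim\frac{\rho\kappa}{\bar k}. \tag{C5}$$

The equation for $a$ now reads

$$(\gamma-2)\ln\kappa\sim\frac{d\,\kappa^2}{2\bar kN}+\frac{d!\,\rho^d\kappa^{d+2}}{2\bar k^{2d}N^d}.$$

Thus $\ln\kappa\sim\frac13\ln N$ for $d=1$, and $\ln\kappa\sim\frac12\ln N$ for $d\ge2$. The second term dominates for $d\le2$ and the first for $d\ge3$. Solving gives $\kappa\sim k_*$, with $k_*$ as in Eqs. (12) and (14).

Take for $I$ the integers within $a^{-1/2}=\kappa/\sqrt Y$ of $\kappa$. On $I$ the function $g$ varies by at most one. Moreover $n\asymp N/\kappa$, $\sum_kk^2q(k)\asymp\kappa$ and $b-4a\kappa\le-2Y/\kappa$. Properties (H1)–(H4) therefore hold, which completes the proof of Theorem 1.

For fixed $k$ we have $q(k)\to p(k)$. Conditioned on $k>k_*/2$, the distribution $q$ is asymptotically normal, with centre $\kappa$ and variance $\kappa^2/(2Y)$. For fixed $x>0$,

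$$q\big([(1+x)\kappa,\infty)\big)=\kappa^{-1}e^{-(1+o(1))x^2Y}.$$

Together with (C5) and Eqs. (8) and (9), these facts prove Theorem 3 and its counterpart in Theorem 4.
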